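\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bM}{\mathbf M}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\textbf{Proof.}}{\hspace*{\fill}{$\Box$}\par\medskip}

\begin{document}
\title{Amenable groups acting properly on products of locally finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a finitely generated group with no non abelian free subgroup
acts properly on a finite product of locally finite trees or quasitrees
exactly when it is virtually a uniform lattice in a horocyclic product of
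trees.

We then prove a rigidity theorem: if such a group is finitely presented
then it is linear over a finite product of global function fields. In
particular it is residually finite. Neither finite presentation nor local
finiteness can be dropped.
\end{abstract}

\section{Introduction}

Which groups act properly on a finite product of locally finite trees?
Button showed in \cite[Theorem 10.1]{bu1} that such a group either contains
the free group $F_2$ or is virtually an extension of a locally finite group
$K$ by $\Z^n$. Related alternatives appear in \cite{sw} and \cite{cw}.
Lamplighter groups show that $K$ can be infinite. However the condition is
far from sufficient: it is shown in \cite{bu2} that neither $C_2\wr\Z^2$
nor the Houghton groups have such an action. Our aim is to find out what
really happens on this amenable side of the alternative. We do not treat the
other side, which includes the question about surface groups raised in
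\cite{flss} and \cite{bu1}.

A natural supply of examples comes from horocyclic products of trees, such
as the Diestel - Leader graphs and their higher rank versions in \cite{bnw}.
Our first result, Theorem \ref{class}, says that there are no other examples:
{\it a finitely generated group without $F_2$ acts properly on a finite
product of locally finite trees if and only if it is virtually a uniform
lattice in a horocyclic product.} Moreover the orbit map of any such action
is a quasi-isometric embedding.

With two trees, these lattices are the cross-wired lamplighters of Cornulier,
Fisher and Kashyap \cite{cfk}. They need not be residually finite, as
$A_5\wr\Z$ shows. With three or more trees, the lattices constructed in
\cite{bnw} come from rings of rational functions, the first being a torsion
version of Baumslag's finitely presented metabelian group. Our main result,
Theorem \ref{main}, shows that function fields are unavoidable:
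{\it a finitely presented group acting properly on a finite product of
locally finite trees either contains $F_2$ or embeds in
$GL(n_1,k_1)\times\ldots\times GL(n_s,k_s)$, where each $k_j$ is a global
function field.} No field or algebraic group is present in the hypothesis.
The closest results that we know are those of Wehrfritz \cite{we}, that
finitely generated metabelian groups are linear over a finite product of
fields, and of Groves \cite{gr}, that finitely presented
centre-by-metabelian groups are residually finite.

In Section 2 we put our actions into a standard form. Section 3 proves an
approximation theorem for actions on several trees at once, which plays the
role of the cocompactness of a global field in its adeles. From this we
obtain Theorem \ref{class} and an algebraic criterion in the metabelian case.

Section 4 is preparation for the main theorem. There we use results of Bieri
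and Strebel \cite{bs1}, Reid \cite{re}, and Gl\"ockner and Willis
\cite{gw1,gw2} to find a central series in a finite index subgroup of $K$
whose factors are tame modules. In Section 5 we show that any group with such
a series is linear. The method is to compare its cohomology with that of a
proalgebraic completion, following the pattern of Serre's treatment of good
groups in \cite[I.2.6]{se}. This section makes no use of trees.

\section{Actions fixing an end}

All actions on trees and their products are by automorphisms. An action on a
finite product of locally finite graphs is {\bf proper} if vertex stabilisers
are finite, in which case it is metrically proper. A {\bf character} is a
homomorphism to $\R$.

Let $T$ be a locally finite tree with a chosen end. The neighbour of a vertex
in the direction of this end is its parent and the other neighbours are its
children. We fix a height function $h:T\rightarrow\R$, which is integral on
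vertices and increases linearly by 1 from each vertex to its parent. If $G$
fixes the end then $h(gx)=h(x)+\chi(g)$ for a character
$\chi:G\rightarrow\Z$. If $\chi(g)\neq0$ then $g$ is loxodromic, with an axis
running to the chosen end. Any finitely generated subgroup of $\ker\chi$
fixes pointwise a ray to this end.

\begin{defn}
Let $T_1,\ldots,T_k$ be regular trees of finite valence with chosen ends and
let $V$ be a subspace of $\R^k$. The associated {\bf horocyclic product} is
\[\{(x_1,\ldots,x_k)\in T_1\times\ldots\times T_k\,|\,
(h_1(x_1),\ldots,h_k(x_k))\in V\}.\]
A {\bf horocyclic lattice} is a group acting properly on
$T_1\times\ldots\times T_k$, preserving each factor and its chosen end,
which leaves this set invariant and acts cocompactly on it.
\end{defn}

The Diestel - Leader case is where the coordinates of $V$ sum to zero. We
allow some of the trees to be lines.

We recall the Bass - Serre tree of an ascending HNN extension. Suppose that
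$\chi:G\rightarrow\Z$ has $\chi(t)=1$, that $P\leq\ker\chi$ contains
$t^{-1}Pt$ with finite index $q$, and that
$\ker\chi=\bigcup_j t^jPt^{-j}$. On declaring the parent of $gP$ to be $gtP$,
the set $G/P$ becomes a tree in which each vertex has $q$ children. The
action of $G$ is vertex transitive and fixes an end, with character $\chi$.
We call this the {\bf coset tree} of $P$.

\begin{defn}
An action on a product of locally finite trees $T_1\times\ldots\times T_k$ is
{\bf standard} if it is proper, it preserves factors, the action on each
$T_i$ is vertex transitive and fixes a chosen end, and the resulting
characters $\chi_i$ are distinct. We say that $T_i$ and $\chi_i$ are
{\bf branching} if $T_i$ is not a line.
\end{defn}

Here each $\chi_i$ maps onto $\Z$, so two of them can only be proportional if
they sum to zero.

\begin{prop}\label{std}
Suppose that $G$ is finitely generated, does not contain $F_2$ and acts
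properly on a finite product of locally finite trees. Then a finite index
subgroup $H$ has a standard action. The displacement of a base point in this
action is bounded by a linear function of the displacement in the original
action.
\end{prop}
\begin{proof}
Pass to a finite index subgroup $H$ preserving factors. No action on a factor
is of general type, and none is parabolic because $H$ is finitely generated.
A factor with bounded orbits has finite orbits, so it can be removed without
losing properness. After a further passage to finite index, $H$ fixes an end
of each remaining tree, with non zero character.

Collect together the factors whose characters are positive multiples of the
same surjection $\chi:H\rightarrow\Z$. Take $t$ with $\chi(t)=1$, choose a
vertex on the axis of $t$ in each of these factors, and let $P$ be the common
stabiliser of these vertices. Then $P$ satisfies the conditions above and we
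replace these factors with its coset tree. Doing this for each $\chi$ gives a
standard action, since the stabiliser of the new base point is a vertex
stabiliser in the old product.

If $g$ moves the old base point by $D$, write $g=et^m$ with $e\in\ker\chi$.
Then $|m|$ and the old displacement of $e$ are linearly bounded in $D$. Hence
$e\in t^jPt^{-j}$ with $j\geq 0$ linearly bounded in $D$, and $g$ moves the
vertex $P$ by at most $2j+|m|$.
\end{proof}

\section{Approximation and horocyclic lattices}

Let a group $H$ act on locally finite trees $T_1,\ldots,T_k$, fixing an end of
each, with non zero characters $\chi_i$. Put $K=\bigcap_i\ker\chi_i$. Choose
base vertices $o_i$ and write $|g|_i=d(o_i,go_i)$.

We say that a subgroup $N\leq K$ {\bf approximates} on a set $I$ of indices
if there is a constant $r$ such that, for every $(n_i)\in N^I$, some $n\in N$
satisfies $|n^{-1}n_i|_i\leq r$ for all $i\in I$. This does not depend on the
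base vertices, it passes to subsets of $I$, and it always holds if
$|I|\leq1$. The next lemma is a form of the familiar digit expansion in
lamplighter and Baumslag - Solitar groups.

\begin{lem}\label{digit}
Suppose that $t\in H$ normalises $N\leq K$, that $N$ approximates on $J$ and
that $\chi_i(t)>0$ for all $i\in J$. Then there is a finite set $F\subseteq N$
and a constant $C$ with the following property. For any $(n_i)\in N^J$ there
is an element
\[w=(t^mf_mt^{-m})\cdots(tf_1t^{-1})f_0,\qquad f_j\in F,\quad
m\leq\max_{i\in J}|n_i|_i+C,\]
such that $|w^{-1}n_i|_i\leq C$ for all $i\in J$, and $|w|_i\leq C$ whenever
$\chi_i(t)<0$.
\end{lem}
\begin{proof}
We may take $o_i$ on the axis of $t$ whenever $\chi_i(t)\neq0$. For $i\in J$
let $N_i(j)$ be the stabiliser of $t^jo_i$ in $N$, and put
${\cal N}(j)=\prod_{i\in J}N_i(j)$. These subgroups increase to $N^J$, each
has finite index in the next, and ${\cal N}(j+1)=t{\cal N}(j)t^{-1}$.

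Embed $N$ diagonally in $N^J$. Approximation says that $N^J=N{\cal N}(r)$ for
some $r\geq0$, so there is a finite $F\subseteq N$ with
${\cal N}(r+1)\subseteq F{\cal N}(r)$. Conjugation gives
\[{\cal N}(r+j+1)\subseteq t^jFt^{-j}\,{\cal N}(r+j).\]
Our tuple lies in ${\cal N}(m)$ for $m=\max|n_i|_i$. Applying these
inclusions for $j=m,\ldots,0$ puts it in $w{\cal N}(r)$ for some $w$ of the
required form.

If $\chi_i(t)<0$ then there is $s_0$ such that $F$ fixes $t^{-s}o_i$ for all
$s\geq s_0$. Thus $t^jFt^{-j}$ fixes $t^{-s_0}o_i$ for all $j\geq0$, and so
does $w$.
\end{proof}

\begin{thm}\label{approx}
If no $\chi_i$ is a positive multiple of another then every normal subgroup
$N$ of $H$ contained in $K$ approximates on $\{1,\ldots,k\}$.
\end{thm}
\begin{proof}
We show that $N$ approximates on $I$ by induction on $|I|$. If $|I|\geq2$
then the hypothesis provides $t\in H$ such that the numbers $\chi_i(t)$ for
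$i\in I$ are non zero and not all of the same sign. Split $I$ into $I_+$ and
$I_-$ according to sign. By induction $N$ approximates on both.

Given $(n_i)\in N^I$, first choose $n$ approximating it on $I_-$. Then apply
Lemma \ref{digit} to $(n^{-1}n_i)_{i\in I_+}$ to obtain $w$. As $|w|_i$ is
bounded for $i\in I_-$, the element $nw$ approximates the tuple on all of $I$.
\end{proof}

For proper actions, approximation supplies generators.

\begin{lem}\label{gen}
Suppose that $N\leq K$ approximates on $I$ and acts properly on
$\prod_{i\in I}T_i$. Let $t_1,\ldots,t_l\in H$ normalise $N$. Suppose that
for each $i\in I$ the numbers $\chi_i(t_j)$ are all non zero and at least one
is positive. Then there is a finite set $F\subseteq N$ such that $N$ is
generated by the sets $t_j^eFt_j^{-e}$ for $1\leq j\leq l$ and $e\geq0$.

Moreover each $n\in N$ is a word in $F$ and the $t_j^{\pm1}$ whose length is
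bounded by a linear function of $\max_{i\in I}|n|_i$.
\end{lem}
\begin{proof}
Put $g_0=n$. Apply Lemma \ref{digit} to $t_j$ and the constant tuple
$g_{j-1}$ to obtain $w_j$, and put $g_j=w_j^{-1}g_{j-1}$. For $i\in I$ we have
$|g_j|_i\leq C$ if $\chi_i(t_j)>0$, and $|g_j|_i\leq|g_{j-1}|_i+C$ otherwise.
Thus $|g_l|_i\leq lC$ for all $i\in I$. By properness $g_l$ lies in a fixed
finite set, which we add to the finite sets given by Lemma \ref{digit}. Now
$n=w_1\cdots w_lg_l$. The length bound follows on writing the element $w$ of
that lemma as $t^mf_mt^{-1}f_{m-1}\cdots t^{-1}f_0$.
\end{proof}

Suppose now that the action of $H$ is standard. Then $H/K$ is free abelian of
finite rank, and $K$ is locally finite because its finitely generated
subgroups fix vertices. Also $K$ acts trivially on any line, so it acts
properly on the product of the branching trees. If $t$ lies outside the
kernel of every $\chi_i$ then Lemma \ref{gen} applies to $K$ with the pair
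$t,t^{-1}$. In particular $H$ is finitely generated.

\begin{thm}\label{class}
Let $G$ be a finitely generated group not containing $F_2$. The following are
equivalent.\\
(i) $G$ acts properly on a finite product of locally finite graphs which are
quasitrees.\\
(ii) $G$ acts properly on a finite product of locally finite trees.\\
(iii) A finite index subgroup of $G$ is a horocyclic lattice.

Moreover the orbit map of any action as in (ii) is a quasi-isometric
embedding.
\end{thm}
\begin{proof}
The equivalence of (i) and (ii) is \cite[Corollary 10.3]{bu1}, and (iii)
implies (ii) by inducing the action up to $G$. Given (ii), take the standard
action of $H$ provided by Proposition \ref{std}. Let $S_i$ be the set of
vertices of $T_i$ of height 0 and take $o_i\in S_i$.

We first check that $K$ is transitive on $S_i$. In the connected graph
$K\backslash T_i$ heights are still defined and each vertex has a unique
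parent, so it is a tree. The abelian group $H/K$ acts on it vertex
transitively and contains a loxodromic element, whose axis it must preserve.
Thus this tree is a line, with one vertex of each height.

Theorem \ref{approx} now says that $K$ has finitely many orbits on
$S_1\times\ldots\times S_k$. The image of
$(\chi_1,\ldots,\chi_k):H\rightarrow\Z^k$ is a cocompact subgroup of its real
span $V$. Therefore $H$ acts cocompactly on the horocyclic product defined by
$V$, which gives (iii).

Finally write $g\in H$ as $ak$, where $k\in K$ and the word length of $a$ is
linearly bounded in $\max|\chi_i(g)|$. Then $\max|k|_i$ is linearly bounded
in $\max|g|_i$, and hence so is the word length of $k$, by Lemma \ref{gen}.
The last statement now follows from Proposition \ref{std}.
\end{proof}

In the metabelian case we obtain an algebraic criterion. It contains the
result on $C_2\wr\Z^2$ from \cite{bu2} mentioned in the introduction.

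\begin{co}
Let $G$ be finitely generated, with an abelian torsion normal subgroup $M$
such that $A=G/M\cong\Z^n$. Then $G$ acts properly on a finite product of
locally finite trees if and only if the $\Z A$-module $M$ has Krull dimension
at most one.
\end{co}
\begin{proof}
The module $M$ is finitely generated and so has finite exponent. Let $R$ be
the image of $\Z A$ in the endomorphism ring of $M$. If there is an action
then $K=M\cap H$ is finitely generated over some $\Z[t^{\pm1}]$ by Lemma
\ref{gen}. Hence so are $M$ and $R$, and $R$ has dimension at most one.

Conversely suppose that $R$ has dimension at most one. Its quotient by any
minimal prime is finite or is the ring of an affine curve over a finite
field. These curves have finitely many places at infinity, each giving a non
zero character of $A$. Choose $t\in A$ outside their kernels, so that $R$ is
a finite $\Z[t^{\pm1}]$-module. Let $\widehat R$ and $\widehat M$ be obtained
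by extending scalars to $\Z((t))\times\Z((t^{-1}))$. Compact subsets of
$\widehat M$ have finite preimage in $M$, as is seen by filtering $M$ by
finite modules and copies of the rings $\F_p[t^{\pm1}]$. As $t-1$ is
invertible on $\widehat M$ we have $H^2(A,\widehat M)=0$, so
$M\rightarrow\widehat M$ extends to a homomorphism
$G\rightarrow\widehat M\rtimes A$.

The Artinian ring $\widehat R$ is a finite product of local rings, giving
$\widehat M=\prod_v M_v$. Each residue field is a local field, whose
valuation is a non zero character $v$ of $A$. The monoid
$\{a\in A\,|\,v(a)\geq0\}$ is finitely generated, and its elements act on
$M_v$ integrally over $\Z[[t]]$ or over $\Z[[t^{-1}]]$, according to the
factor. So it maps some compact open subgroup $O_v\leq M_v$ into itself. Thus
$M_v\rtimes A$ acts on the coset tree of $O_v\rtimes\ker v$. These trees,
along with $n$ lines on whose product $A$ acts freely, give a proper action
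of $G$.
\end{proof}

\section{Finitely presented groups}

Throughout this section $H$ has a standard action, with branching trees
$T_1,\ldots,T_d$, and $K$ is as above. An {\bf opposite pair} consists of two
branching characters which sum to zero. The following is our only use of
finite presentation.

\begin{lem}\label{opp}
If $H$ is finitely presented then there is no opposite pair.
\end{lem}
\begin{proof}
Suppose that $\chi$ and $-\chi$ are both branching and take $t$ with
$\chi(t)=1$. By \cite{bs1}, $H$ is an HNN extension with stable letter $t$
and finitely generated base $B\leq\ker\chi$. This is ascending because $H$
does not contain $F_2$. After possibly changing signs,
$\ker\chi=\bigcup_{j\geq0}t^jBt^{-j}$. In the tree with character $-\chi$
this union fixes a vertex, as at the end of the proof of Lemma \ref{digit}.
But $\ker\chi$ is transitive on the infinite set of vertices of height 0 in
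that tree.
\end{proof}

\begin{lem}\label{fg}
If there is no opposite pair then the stabiliser in $H$ of a vertex in any
branching tree is finitely generated.
\end{lem}
\begin{proof}
Let $P$ be the stabiliser of $o_1$ and put $N=K\cap P$. We saw in the proof
of Theorem \ref{class} that $K$ is transitive on $S_1$ and has finitely many
orbits on $S_1\times\ldots\times S_d$. So $\ker\chi_1=KP$, and $N$ has
finitely many orbits on $S_2\times\ldots\times S_d$. Hence $N$ approximates
on $\{2,\ldots,d\}$, and it acts properly on the product of these trees.

None of $\chi_2,\ldots,\chi_d$ is proportional to $\chi_1$, so none vanishes
on $P$. Choose $u\in P$ outside all of their kernels. Lemma \ref{gen} with
the pair $u,u^{-1}$ puts $N$ inside a finitely generated subgroup of $P$, and
$P/N$ is a finitely generated abelian group.
\end{proof}

The next result concerns a single tree. The first two paragraphs of its proof
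follow Reid \cite{re}.

\begin{prop}\label{nilp}
Let a group $G$ act vertex transitively on a locally finite tree $T$, fixing
an end, with finitely generated vertex stabilisers. Then any locally finite
normal subgroup $K$ of $G$ has a finite index subgroup, normal in $G$, whose
image in $Aut(T)$ is nilpotent.
\end{prop}
\begin{proof}
Let each vertex have $q$ children. Take $t$ with $\chi(t)=1$ and let $P$ be
the stabiliser of a vertex on its axis. The closure $V$ of the image of $P$
in $Aut(T)$ is a topologically finitely generated profinite group. The map
$\phi(v)=t^{-1}vt$ embeds $V$ in itself with index $q$. Let $I_n$ be the
intersection of the open subgroups of $V$ of index at most $n$. These form a
base of open normal subgroups, and $\phi(I_n)\leq I_n$. Applying Fitting's
lemma to each $V/I_n$ gives $V=U\rtimes C$ with $U$ and $C$ closed, where
$\phi^j\rightarrow1$ uniformly on $U$ and where $C=\bigcap_j\phi^j(V)$
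satisfies $\phi(C)=C$.

For fixed $n$, the normal subgroups $X_j=\{v\in V\,|\,\phi^j(v)\in I_n\}$
increase and eventually contain $U$. As $V/X_{j+1}\cong\phi(V)X_j/X_j$, each
$X_{j+1}/X_j$ has order at most $q$ and so is centralised by $I_{q!}$.
Therefore $U\cap I_{q!}$ is pronilpotent. It contains some
$\phi^j(U)\cong U$, so $U$ is pronilpotent.

Put $L=\bigcup_j t^jUt^{-j}$, with $U$ as an open subgroup. The image of
$\ker\chi$, and so that of $K$, lies in $\bigcup_j t^jVt^{-j}=L\rtimes C$. Now
$L$ is a contraction group for $\phi$, and it is the direct product of its
Sylow subgroups for the primes dividing $q$. Locally pro-$p$ contraction
groups are nilpotent \cite{gw2}, so $L$ is nilpotent. As $C$ fixes the axis
of $t$ pointwise, $L$ is transitive on the vertices of each height. Hence $C$
acts faithfully on $L$ by conjugation.

Refine the upper central series of $L$ as far as possible by closed subgroups
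invariant under $C$ and $t$. This process stops, because $t$ scales the Haar
measure of each non trivial factor by an integer at least 2 and the product
of these integers is $q$. Let $Z$ be one of the resulting factors, on which
$K$ acts through its projection to $C$. We claim that the image of $K$ in
$Aut(Z)$ is finite.

By minimality $Z$ is locally pro-$p$ for some $p$, and is torsion free or of
exponent $p$. In the first case $Z\cong\Q_p^m$ by the structure theorem in
\cite{gw1}. The claim then holds because compact subgroups of $GL(m,\Q_p)$
are virtually torsion free.

In the second case, write $\tau$ for the automorphism of $Z$ induced by
$\phi$. Then $Z$ is a finite dimensional vector space over $\F_p((\tau))$,
and $U$ determines a $C$-invariant $\F_p[[\tau]]$-lattice $\Lambda$ in $Z$.
The action of $C$ need not be linear over this field, but it is normalised by
$\tau$. So by minimality every non zero $C$-invariant
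$\F_p[[\tau]]$-submodule of $\Lambda$ is a lattice.

There are only finitely many such lattices up to multiplication by powers of
$\tau$. Indeed the one generated by a vector
$z\in\Lambda\setminus\tau\Lambda$ contains some $\tau^j\Lambda$. By
Nakayama's lemma the same $j$ works for all vectors near $z$, so by
compactness one value of $j$ works for all $z$.

As $C$ is topologically finitely generated, it has a base of open
characteristic subgroups. Take one, $C_0$, which acts trivially on
$\Lambda/\tau\Lambda$ and hence on every $\tau^j\Lambda/\tau^{j+1}\Lambda$.
Its preimage $K_0$ has finite index in $K$ and is normal in $G$, and it acts
on $Z$ as a locally finite $p$-group. We show that this action is trivial.

Let $\mathfrak r$ be the augmentation ideal of $\F_pK_0$ and let $\Lambda_m$
be the closure of $\mathfrak r^m\Lambda$. This is an
$\F_p[[\tau]]$-submodule. It is $C$-invariant because $P$ normalises $K_0$
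and has dense image in $C$. If $K_0$ acts non trivially then
$\Lambda_1\neq0$, so $\Lambda_1\supseteq\tau^s\Lambda$ for some $s$, and then
$\Lambda_m\supseteq\tau^{ms}\Lambda$ for all $m$. By the finiteness above we
have $\Lambda_{m+e}=\tau^f\Lambda_m$ for some $m$, $e\geq1$ and $f\geq0$.
Write $\Delta=\Lambda_m$, so that $\mathfrak r^e\tau^j\Delta$ is dense in
$\tau^{j+f}\Delta$ for all $j$.

Take an open characteristic subgroup $C_1$ of $C$ acting trivially on
$\Delta/\tau^{f+1}\Delta$, and thus on every
$\tau^j\Delta/\tau^{j+f+1}\Delta$. Choose a finite subgroup of $K_0$ with the
same image in $C/C_1$ as $K_0$, and let $\mathfrak s$ be its augmentation
ideal. Then
\[\mathfrak s^e\tau^j\Delta+\tau^{j+f+1}\Delta=\tau^{j+f}\Delta
\qquad\mbox{for all }j.\]
By induction $\mathfrak s^{le}\Delta+\tau^{lf+1}\Delta=\tau^{lf}\Delta$ for
all $l$. But our finite subgroup acts on $Z$ as a $p$-group, so
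$\mathfrak s$ acts nilpotently. This contradiction proves the claim.

The subgroup of $K$ centralising every factor $Z$ thus has finite index, and
it is normal in $G$. Its image in $C$ acts faithfully on $L$ and stabilises a
normal series, so is nilpotent. As it centralises the factors of this series,
its image in $L\rtimes C$ is nilpotent too.
\end{proof}

Let $A$ be free abelian of finite rank. Following \cite{bs2}, a finitely
generated $\F_pA$-module $M$ is {\bf tame} if, for each non zero character
$\chi$ of $A$, it is finitely generated over at least one of the monoids
$\{\chi\geq0\}$ and $\{\chi\leq0\}$. We will use the fact that in this case
$M\otimes M$ is finitely generated under the diagonal action of $A$ (see
\cite{bs2} and \cite{bg}).

\begin{defn}
A finitely generated group $Q$ is {\bf $p$-tame} if it has normal subgroups
$1=K_0\leq K_1\leq\ldots\leq K_s$ forming a central series of $K_s$, such
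that $A=Q/K_s$ is free abelian, each $M_i=K_i/K_{i-1}$ is an elementary
abelian $p$-group, and $\bigoplus_i M_i$ is a finitely generated tame
$\F_pA$-module. The Krull dimension of this module is called the
{\bf dimension} of $Q$.
\end{defn}

\begin{prop}\label{tame}
If there is no opposite pair then a finite index subgroup of $H$ embeds in a
finite product of groups, each $p$-tame of dimension at most one for some
prime $p$.
\end{prop}
\begin{proof}
The kernel of the action of $K$ on $T_1\times\ldots\times T_d$ is finite.
Intersect its centraliser in $K$ with the subgroups given by Lemma \ref{fg}
and Proposition \ref{nilp}. This produces a nilpotent subgroup $N$ of finite
index in $K$ which is normal in $H$. As $H/N$ is finite-by-$\Z^n$, there is a
finite index subgroup $H_0\geq N$ with $A=H_0/N$ free abelian.

Take $t\in H_0$ outside the kernel of every $\chi_i$. By Theorem \ref{approx}
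and Lemma \ref{gen}, each characteristic subgroup of $N$ is generated by the
$\langle t\rangle$-conjugates of a finite set. So the abelianisation of $N$
has finite exponent, and hence so does $N$. Thus $N$ is the direct product of
finitely many Sylow subgroups $N_p$, each having a central series of
characteristic subgroups with elementary abelian factors. These factors are
finitely generated over $\F_p[t^{\pm1}]$, so have dimension at most one.

Let $\chi$ be a non zero character of $A$. As there is no opposite pair, we
can change its sign if necessary so that it is not a positive multiple of any
of $\chi_1,\ldots,\chi_d$. For each $i\leq d$ we can then choose $t_i\in H_0$
with $\chi_i(t_i)>0>\chi(t_i)$ and with $\chi_j(t_i)\neq0$ for all $j$. By
Lemma \ref{gen}, all of our factors are finitely generated over
$\{\chi\leq0\}$. Hence $H_0/\prod_{l\neq p}N_l$ is $p$-tame for each $p$, and
$H_0$ embeds in the product of these groups. (If $N$ is trivial we use any
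one prime.)
\end{proof}

\section{Linearity}

In this section $k$ is an algebraically closed field of characteristic $p$
and $A$ is free abelian of finite rank. Given a $kA$-module $X$, let $X^*$ be
its dual, let $X^\circ$ be the sum of the finite dimensional submodules of
$X^*$, and put $X^\sharp=X^*/X^\circ$. For an $\F_pA$-module the same
notation refers to its extension of scalars to $k$. Tensor products carry the
diagonal action, and $k_\lambda$ is the one dimensional module given by a
homomorphism $\lambda:A\rightarrow k^\times$.

The module $J=\Hom_k(kA,k)$ is injective. By the structure theory of
injective modules over a Noetherian ring we have $J=J_0\oplus J_1$, where
$J_0$ is a union of finite dimensional submodules and $J_1$ has no non zero
finite dimensional submodule.

\begin{lem}\label{dual}
Let $X$ be a finitely generated $kA$-module.\\
(i) $H^n(A,X^\sharp\otimes k_\lambda)=0$ for all $n$ and $\lambda$.\\
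(ii) If $Y\otimes X$ is finitely generated then
$\Hom_{kA}(Y,X^\sharp\otimes k_\lambda)=0$ for all $\lambda$.\\
(iii) If $X\otimes X$ is finitely generated then
$(X\otimes X)^\circ=X^\circ\otimes X^\circ$.
\end{lem}
\begin{proof}
By twisting $X$ we may take $\lambda=1$. Let $\check X$ be $X$ with each
$a\in A$ acting as $a^{-1}$. Then $X^*=\Hom_{kA}(\check X,J)$. Finite
generation gives $X^\circ=\Hom_{kA}(\check X,J_0)$, so
$X^\sharp=\Hom_{kA}(\check X,J_1)$. As $J_1$ is injective, the groups in (i)
and (ii) are
\[\Hom_{kA}(\mathrm{Tor}_n^{kA}(k,\check X),J_1)\qquad\mbox{and}\qquad
\Hom_{kA}(Y\otimes_{kA}\check X,J_1).\]
The Tor module is finite dimensional. So is $Y\otimes_{kA}\check X$, because
it is the space of coinvariants of $Y\otimes X$. Thus both groups vanish.

An element of $(X\otimes X)^\circ$ factors through
$(X\otimes X)/\mathfrak a(X\otimes X)$ for some ideal $\mathfrak a$ of finite
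codimension in $kA$. This quotient is finite dimensional and is a module over
$kA\otimes kA$. It is therefore a quotient of
$(X/\mathfrak bX)\otimes(X/\mathfrak bX)$ for some ideal $\mathfrak b$ of
finite codimension, which gives (iii).
\end{proof}

Now let $Q$ be $p$-tame. Call a $kQ$-module {\bf rational} if it is a union of
finite dimensional submodules on which $K_s$ acts unipotently. The simple
rational modules are the $k_\lambda$. Let $\bQ$ be the inverse limit of the
Zariski closures of the images of $Q$ in its finite dimensional rational
representations. This is an affine group scheme whose modules are exactly the
rational $kQ$-modules. We refer to \cite{ja} for the cohomology of such
groups.

Restriction gives comparison maps $H^n(\bQ,W)\rightarrow H^n(Q,W)$. For every
rational $W$,
\begin{equation}\label{low}
\mbox{these maps are bijective for $n\leq1$ and injective for $n=2$.}
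\end{equation}
Indeed a 1-cocycle on the finitely generated group $Q$ has its values in a
finite dimensional submodule, and the extension of $k$ that it defines is
rational. The statement for $n=2$ follows by dimension shifting. The point is
that tameness lets us go one degree further.

\begin{prop}\label{good}
Let $Q$ be $p$-tame.\\
(i) For every finite dimensional rational module $W$, the comparison map is
bijective for $n\leq2$ and injective for $n=3$.\\
(ii) If $s\geq 1$ and $\bM$ is the Zariski closure of $M=M_1$ in $\bQ$ then
every element of $M^\circ$ extends to a homomorphism
$\bM\rightarrow\mathbb G_a$.
\end{prop}
\begin{proof}
We use induction on $s$. If $s=0$ then $Q=A$. Every rational module has a
resolution by direct sums of copies of $J_0$, and these are injective both as
rational modules and as $kA$-modules. So all comparison maps are bijective.

Now let $s\geq1$. By induction (i) holds for $\overline Q=Q/M$, whose
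completion is $\overline\bQ=\bQ/\bM$. There are three steps.

\medskip
{\it Step 1: $H^1(\bM,k)=M^\circ$.} As $M$ is dense in $\bM$, the left hand
side embeds in $M^*$. It lies in $M^\circ$ because it is a rational module.
Conversely any element of $M^\circ$ factors through an equivariant
homomorphism $M\rightarrow W$, with $W$ a finite dimensional $kA$-module.
Compare the exact sequence
\[H^1(\bQ,W)\rightarrow H^1(\bM,W)^{\bQ}\rightarrow
H^2(\overline\bQ,W)\rightarrow H^2(\bQ,W)\]
with its counterpart for the abstract groups. The first and third comparison
maps are bijective and the fourth is injective, so the second is surjective.
This proves Step 1 and also (ii).

\medskip
{\it Step 2: $H^*(\bM,k)$ embeds in $H^*(M,k)$, and its image in degree two
is $H_2(M,\F_p)^\circ$.} We have an equivariant exact sequence
\[0\rightarrow M^*\stackrel{\beta}{\longrightarrow}
H^2(M,k)=H_2(M,\F_p)^*\rightarrow(\Lambda^2M)^*\rightarrow0.\]
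Here $\beta(\psi)$ is the abelian extension with $p$th power map $\psi$, and
the map to $(\Lambda^2M)^*$ records commutators. Note that $H_2(M,\F_p)$ is a
finitely generated module, because $M$ and $\Lambda^2M$ are.

The group $\bM$ is an inverse limit of smooth commutative algebraic groups of
exponent $p$, in each of which $M$ has dense image. Each of these has the
form $\mathbb G_a^r\times(\Z/p)^e$, and its cohomology ring is known (see
\cite{cpsk} or \cite[I.4]{ja}). For $p=2$ it is the symmetric algebra on the
space of homomorphisms to $\mathbb G_a$. For odd $p$ it is the exterior
algebra on this space, tensored with a polynomial algebra having one
generator for each member $\psi$ of a basis. This generator is the class of
the Witt cocycle
\[\frac1p\Big((\psi(x)+\psi(y))^p-\psi(x)^p-\psi(y)^p\Big).\]
For every $p$, this class restricts to $\pm\beta(\psi^p)$ on $M$.

Any finitely many independent $\psi$ remain independent on some finite
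subgroup $M'\leq M$. The ring $H^*(M',k)$ has the same description in terms of
$(M')^*$. Hence every non zero class of $\bM$ survives on some finite
subgroup of $M$, which proves injectivity.

The image in degree two is rational, so it lies in $H_2(M,\F_p)^\circ$. The
map $\psi\mapsto\psi^p$ is a bijection of $M^\circ$, so by Step 1 the image
contains $\beta(M^\circ)$. By Lemma \ref{dual}(iii), every element of
$(\Lambda^2M)^\circ$ is a sum of forms
$\psi\otimes\psi'-\psi'\otimes\psi$ with $\psi,\psi'\in M^\circ$. Each of these
is the commutator form of the cup product of $\psi$ and $\psi'$. So the image
is all of $H_2(M,\F_p)^\circ$.

\medskip
{\it Step 3: comparison of spectral sequences.} Take $W=k_\lambda$.
Restriction induces a map of Hochschild - Serre spectral sequences, given on
the second page by
\[H^i(\overline\bQ,H^j(\bM,k)\otimes k_\lambda)\rightarrow
H^i(\overline Q,H^j(M,k)\otimes k_\lambda).\]
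We check that this is bijective for $i+j\leq2$ and injective for $i+j=3$. For
$j=0$ this is the inductive hypothesis, and for $j=3$ it follows from Step 2.
For $j=1,2$, by (\ref{low}), Steps 1 and 2 and the long exact cohomology
sequence, it is enough to know that
\[H^0(\overline Q,M^\sharp\otimes k_\lambda),\quad
H^1(\overline Q,M^\sharp\otimes k_\lambda),\quad
H^0(\overline Q,H_2(M,\F_p)^\sharp\otimes k_\lambda)\]
all vanish.

The action on these modules is through $A$, because $M$ is central in $K_s$.
So the first and third groups vanish by Lemma \ref{dual}(i). By the same
result and the inflation - restriction sequence, the second embeds in the
group of equivariant homomorphisms
$K_s/M\rightarrow M^\sharp\otimes k_\lambda$. Each $M_l\otimes M$ is finitely
generated, by tameness. Thus Lemma \ref{dual}(ii) shows that such a
homomorphism vanishes on $K_2/M,K_3/M,\ldots$ in turn, and so is zero.

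Being bijective in total degree at most 2 and injective in total degree 3
passes from each page to the next, and then to the abutment. This proves (i)
for simple $W$. The general case follows from the five lemma, by induction on
the dimension of $W$.
\end{proof}

\begin{thm}\label{lin}
Every $p$-tame group $Q$ is linear over a field of characteristic $p$. If $Q$
has dimension at most one then this field can be taken to be a finite
extension of $\F_p(x)$.
\end{thm}
\begin{proof}
Tameness passes to subquotients and to finite sums of copies of a module. So
we can refine the series until each $M_i$ is isomorphic to
$\F_pA/\mathfrak p_i$ for a prime ideal $\mathfrak p_i$. Let $k$ be an
algebraically closed field containing $\F_p(x)$ in which all of these domains
embed. In dimension at most one, the algebraic closure of $\F_p(x)$ will do.

An embedding $\F_pA/\mathfrak p_i\rightarrow k$ is an eigenvector for $A$ in
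$M_i^*$, so it belongs to $M_i^\circ$. By Proposition \ref{good}(ii) applied
to $Q/K_{i-1}$, it extends to a regular function on the Zariski closure of
$M_i$. This function factors through some finite dimensional representation
of $Q/K_{i-1}$, which must therefore be faithful on $M_i$.

The direct sum of these $s$ representations and of an embedding
$A\rightarrow\F_p(x)^\times$ is faithful on $Q$. As $Q$ is finitely
generated, the matrix entries lie in a finitely generated subfield of $k$.
\end{proof}

We can now put everything together.

\begin{thm}\label{main}
Let $G$ be a finitely presented group acting properly by automorphisms on a
finite product of locally finite trees, or of locally finite graphs which are
quasitrees. Then either $G$ contains $F_2$ or $G$ embeds as a virtually
solvable subgroup of
\[GL(n_1,k_1)\times\ldots\times GL(n_s,k_s)\]
for some global function fields $k_1,\ldots,k_s$. In the second case $G$ is
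residually finite.
\end{thm}
\begin{proof}
Suppose that $G$ does not contain $F_2$. By Theorem \ref{class} and
Proposition \ref{std}, a finite index subgroup has a standard action. This
has no opposite pair, by Lemma \ref{opp}. Proposition \ref{tame} and Theorem
\ref{lin} then embed a further finite index subgroup, which is solvable, in a
product of the required form. Inducing each of these representations up to
$G$ gives the embedding. Residual finiteness follows from Mal'cev's theorem.
\end{proof}

\begin{co}
Every horocyclic lattice in a Diestel - Leader product of three or more trees
is linear over a finite product of global function fields.
\end{co}
\begin{proof}
The coordinate functions on the subspace of $\R^k$ with sum zero are pairwise
linearly independent when $k\geq3$. By cocompactness, so are the characters
of the lattice. Thus the construction in the second paragraph of the proof of
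Proposition \ref{std} gives a standard action with no opposite pair, and we
conclude as before.
\end{proof}

{\bf Examples}: Each hypothesis in Theorem \ref{main} is needed. The finitely
generated group $A_5\wr\Z$ acts properly on a product of two locally finite
trees, but it is not residually finite. The Houghton group $H_3$ is amenable
and finitely presented \cite{br}, and it acts with finite stabilisers on a
finite product of trees which are not locally finite \cite{bu2}. However it
contains an infinite simple group. Finally the simple groups of Burger and
Mozes \cite{bm} show that linearity can fail when $F_2$ is present.

We used the product structure in Lemma \ref{gen} to show that every factor of
the central series is tame, and not just the top one. For general CAT(0)
spaces we have no replacement for this step, which leaves the following.

\medskip\noindent
{\bf Question}: Is every finitely presented amenable group that acts properly
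on a proper CAT(0) space with cocompact isometry group linear over a finite
product of fields, after dividing by a finite normal subgroup?

\end{document}
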